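\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{crl}[teo]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\op}[1]{\operatorname{#1}}
\renewcommand{\abstractname}{Summary}

\title[The contact property for pinched magnetic flows]{The contact property for magnetic flows\\ with pinched curvature on the two-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benedetti proved that the sufficiently low energy levels of a symplectic magnetic system on $S^2$ are of contact type and dynamically convex. We obtain this conclusion for arbitrary magnetic forms and arbitrary energies under a local $1/4$-pinching condition on the magnetic curvature, and we show that the constant $1/4$ is optimal. The result contains both Benedetti's theorem, now with an explicit energy bound, and the theorem of Harris and Paternain on $1/4$-pinched Riemannian geodesic flows. For a constant field on a $1/4$-pinched sphere it covers every energy level.

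The main step is a criterion with no curvature assumption: an energy level is of contact type as soon as every magnetic loop has a conjugate point in its interior.

Finally, we disprove Benedetti's conjecture that positive magnetic curvature implies the contact property. It fails for the area form on strictly convex spheres of revolution, and also for positive magnetic fields on the round sphere.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Overview of the problem}
Let $g$ be a Riemannian metric on the oriented two-sphere, with Gaussian curvature $K$, area form $\mu$ and rotation by a right angle $\jmath$. Let $\sigma=f\mu$ be a $2$-form. The trajectories of the magnetic system $(S^2,g,\sigma)$ are the solutions of
\[
\frac{\nabla}{dt}\dot c=f(c)\,\jmath\dot c .
\]
Their tangent lifts define a flow $\Phi_t$ on $TS^2$, which preserves the levels $\Sigma_m:=\{|v|=m\}$. It is Hamiltonian for $\omega_\sigma:=d\lambda-\pi^*\sigma$, where $\lambda$ is the Liouville form and $\pi$ is the projection to $S^2$. For $m>0$, the level $\Sigma_m$ is of \textit{contact type} if $\omega_\sigma|_{\Sigma_m}$ has a primitive which is a contact form. We call $\Sigma_m$ \textit{dynamically convex} if it is of contact type and every periodic orbit which is contractible in $\Sigma_m$ has Conley-Zehnder index at least $3$. By the work of Hofer, Wysocki and Zehnder \cite{hwz}, this property leads to Poincar\'e sections of disc-type.

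Our starting point is the following theorem of Benedetti (\cite[Theorem 7]{ben14}, see also \cite{ben16}): \textit{if $f$ vanishes nowhere, then $\Sigma_m$ is dynamically convex for all sufficiently small $m$}. Its two proofs perturb the circle action which appears in the limit $m\to0$. At the opposite extreme, Harris and Paternain \cite{hp} treated the case $f=0$ when $K$ is strictly $1/4$-pinched.

Between these two regimes the first difficulty is the contact property itself. It is automatic for geodesic flows, but it can fail for magnetic ones. The sufficient condition in \cite{ben14} involves the norm of a primitive of $\sigma-\frac{1}{4\pi}(\int\sigma)K\mu$, which is a global quantity. A local condition was proposed in terms of the \textit{magnetic curvature} \cite{pp}
\[
K_m:\Sigma_m\to\R,\qquad K_m(x,v):=m^2K(x)-d_xf(\jmath v)+f(x)^2 .
\]
Namely, \cite[Conjecture 5]{ben14} states that $\Sigma_m$ is of contact type if $\sigma$ is symplectic and $K_m>0$.\footnote{The last summand of $K_m$ is printed as $f$ in \cite{ben14}. This makes no difference for the counterexamples in Theorem \ref{teo_non}.a) and c), where $f=1$.}

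Much has been learnt since then about periodic orbits with low or high energy \cite{am,br,ab,abm}. Pinching conditions have also been used to find simple closed trajectories at all energies \cite{sch,ss}. To our knowledge, however, the conjecture has remained open, and no sharp range of energies for dynamical convexity has been found. We address both questions. Unless otherwise stated, $f$ is an arbitrary smooth function.

\subsection{Magnetic loops and the contact property}
A \textit{magnetic loop} is a trajectory $c:[0,T]\to S^2$ with $T>0$ and $c(0)=c(T)$. The two velocities at the base point may differ. If $c$ has speed $m$, a time $t>0$ is \textit{conjugate} to $0$ when the Jacobi equation $\ddot y+K_m(c,\dot c)y=0$ has a non-trivial solution with $y(0)=y(t)=0$.

\begin{teo}\label{teo_loop}
Let $(S^2,g,\sigma)$ be a magnetic system and let $m>0$. Suppose that, for every magnetic loop $c:[0,T]\to S^2$ with speed $m$, some time in $(0,T)$ is conjugate to $0$. Then $\Sigma_m$ is of contact type, and its contractible periodic orbits have index at least $2$.
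\end{teo}

For exact systems, the failure of the contact property is detected by closed trajectories which bound a region minimising length minus flux. This is due to Ta{\u\i}manov \cite{tai} and to Contreras, Macarini and Paternain \cite{cmp}. We borrow their functional, but we have to combine it with a counting argument. We cut a long trajectory at its double points into $N$ simple closed curves, and this creates exactly $N-1$ corners turning to the right. If $\int\sigma\geq0$, each simple curve has action at least $-\frac12\int\sigma$. The hypothesis on loops improves this bound to $+\frac12\int\sigma$ for the curves with at most one right corner. These curves are the majority, so the total action is positive.

\subsection{Pinched magnetic curvature and dynamical convexity}
Let $\op{inj}(g)$ be the injectivity radius and set
\[
\Lambda:=\max\left\{\max K,\ \frac{\pi^2}{\op{inj}(g)^2}\right\},\qquad \Omega_m(x):=\sqrt{m^2\Lambda+f(x)^2}.
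\]
When $K>0$ we have $\Lambda=\max K$, by Klingenberg's estimate \cite{kli}. The number $\Omega_m(x)$ is the angular frequency of a particle with speed $m$ on the round sphere of curvature $\Lambda$, in a field of constant strength $f(x)$. Our main result compares $K_m$ with this frequency.

\begin{teo}\label{teo_pinch}
Let $(S^2,g,\sigma)$ be a magnetic system and let $m>0$.
\begin{enumerate}[a)]
\item Suppose that $K_m>\frac14\Omega_m^2$ at every point of $\Sigma_m$ or, equivalently, that
\begin{equation}\label{point}
m^2(\Lambda-4K)+4m|df|<3f^2\qquad\text{on }S^2.
\end{equation}
Then the hypothesis of Theorem \ref{teo_loop} holds, and $\Sigma_m$ is of contact type.
\item Suppose that, for every $z\in\Sigma_m$,
\begin{equation}\label{local}
K_m(\Phi_t(z))>\tfrac14\Omega_m(\pi(z))^2\qquad\text{whenever }\ |t|\leq\frac{2\pi}{\Omega_m(\pi(z))}.
\end{equation}
Then $\Sigma_m$ is dynamically convex.
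\end{enumerate}
\end{teo}

\begin{crl}\label{crl_exp}
The level $\Sigma_m$ is dynamically convex in each of the following cases:
\begin{enumerate}[a)]
\item $f$ vanishes nowhere, and $m^2(\Lambda-4K)\leq f^2$ and $11\,m|df|\leq f^2$ on $S^2$;
\item $4\min K_m>m^2\Lambda+\max f^2$;
\item $\sigma=\mu$ and $m^2(\Lambda-4\min K)<3$.
\end{enumerate}
In particular, if $\max K\leq4\min K$, every level of $(S^2,g,\mu)$ is dynamically convex.
\end{crl}

Case a) applies to all low levels of every symplectic system, so it contains Benedetti's theorem. The bound on $m$ does not involve the area or the total flux. Case b) with $f=0$ is the Riemannian theorem of Harris and Paternain. The consequences for the dynamics need no non-degeneracy assumption.

\begin{crl}\label{crl_dyn}
Under the hypothesis of Theorem \ref{teo_loop}, and in particular under \eqref{point}, there are either two or infinitely many prime periodic orbits on $\Sigma_m$. Under \eqref{local}, some periodic orbit has transverse spectrum on the unit circle and its double cover bounds a Poincar\'e section of disc-type.
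\end{crl}

\subsection{Optimality and counterexamples on surfaces of revolution}
Rotationally symmetric systems show that the range of energies in Corollary \ref{crl_exp}.c) and the constant $1/4$ in \eqref{local} cannot be improved. For geodesic flows, examples of this kind are given in \cite{hp,hs13}.

\begin{teo}\label{teo_sharp}
Let $m>0$. In each of the following classes there is a system with a contractible periodic orbit of index $1$ on $\Sigma_m$:
\begin{enumerate}[a)]
\item $\sigma=\mu$ and $\delta\leq K\leq1$, for any given $\delta>0$ with $m^2(1-4\delta)>3$;
\item $K=1$, the function $f$ is arbitrarily $C^0$-close to a given positive constant, and $\min K_m>a\max\Omega_m^2$, for any given $a\in(0,\frac14)$.
\end{enumerate}
\end{teo}

The same symmetry yields counterexamples to Benedetti's conjecture.

\begin{teo}\label{teo_non}
Let $m>0$. In each of the following classes there is a rotationally symmetric system for which $\Sigma_m$ is not of contact type:
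\begin{enumerate}[a)]
\item $\sigma=\mu$, the area is $4\pi$ and $K>0$;
\item $K=1$, $f>0$ and $K_m>a\,\Omega_m^2$ pointwise, for any given $a\in(0,1-\frac{\sqrt3}2)$;
\item $\sigma=\mu$ and $|K_m-1|\leq\delta$, for any given $\delta\in(0,1)$.
\end{enumerate}
\end{teo}

By c), no pinching of $K_m$ alone implies the contact property, and the injectivity radius cannot be dropped from the definition of $\Lambda$.

Two points are left open. We do not know whether the pointwise inequality \eqref{point} already gives index at least $3$, rather than $2$. For the contact property alone, the best constant in Theorem \ref{teo_pinch}.a) lies between $1-\frac{\sqrt3}{2}$ and $\frac14$, and we do not determine it.

\section{Preliminaries}
This section collects the facts that we need about the unit tangent bundle, the second variation, the index and the minimisation of length minus flux.

\subsection{The unit tangent bundle}
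Replacing $f$ by $f/m$ and rescaling time turns $\Sigma_m$ into $SS^2:=\Sigma_1$ and divides $K_m$ and $\Omega_m^2$ by $m^2$. Hence, we assume $m=1$ from now on and we write $\Omega:=\Omega_1$. Reversing the orientation of $S^2$ affects neither the flow nor $K_1$, so we also assume
\[
[\sigma]:=\int_{S^2}\sigma\geq0,\qquad\text{and we set}\quad A:=\frac{[\sigma]}{4\pi}.
\]
Let $X$, $V$ and $H$ be the geodesic vector field, the generator of the fibre rotations and the horizontal lift of $\jmath v$. The dual coframe $(\lambda,\tau,\eta)$ satisfies $\pi^*\mu=\lambda\wedge\eta$ and
\begin{equation}\label{struct}
d\lambda=\tau\wedge\eta,\qquad d\tau=-K\lambda\wedge\eta,\qquad d\eta=\lambda\wedge\tau .
\end{equation}
The magnetic flow on $SS^2$ is generated by $X^f:=X+fV$, which spans the kernel of $\omega:=\omega_\sigma|_{SS^2}=(\tau-f\lambda)\wedge\eta$. By the Gauss-Bonnet theorem there is a $1$-form $\beta$ on $S^2$ with $d\beta=\sigma-AK\mu$. Then
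\begin{equation}\label{alpha}
\alpha:=\lambda+A\tau-\pi^*\beta
\end{equation}
is a primitive of $\omega$. Since $H^1(SS^2,\R)=0$, every primitive has the form $\alpha+du$. A primitive is a contact form if and only if its value on $X^f$ vanishes nowhere.

\subsection{Stable arcs}
We write $\ell(c)$ for the length of a curve and $k_c$ for its geodesic curvature. Given a smooth function $h$ on $S^2$, an \textit{$h$-geodesic} is a unit speed curve with $k_c=h\circ c$. An \textit{$h$-loop} is an $h$-geodesic of positive length whose endpoints coincide. We set $\K^h(x,v):=K(x)-d_xh(\jmath v)+h(x)^2$, so that $\K^f=K_1$.

\begin{dfn}
An $h$-geodesic $c:[0,T]\to S^2$ is \textit{stable} if
\[
Q_c(y):=\int_0^T\big(\dot y^2-\K^h(c,\dot c)\,y^2\big)\,dt\geq0\qquad\text{for all }y\in H^1_0(0,T).
\]
\end{dfn}

By Sturm's theory, $c$ is stable if and only if no time in $(0,T)$ is conjugate to $0$. Thus, the hypothesis of Theorem \ref{teo_loop} reads:
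\begin{enumerate}
\item[\bfseries (L)] there is no stable $f$-loop.
\end{enumerate}
We will use two compactness properties. First, curves with a given bound on $|k_c|$ are injective on intervals of a uniform length. Hence, the length of an $h$-loop has a positive lower bound depending only on $g$ and $\max|h|$. Second, suppose that $h_n\to h$ in $C^1$ and that $c_n$ are stable $h_n$-geodesics whose lengths tend to $T\in(0,\infty)$. Then a subsequence converges to an $h$-geodesic $c$ of length $T$. It is stable, because $Q_{c_n}(y)\to Q_c(y)$ for every smooth $y$ with compact support in $(0,T)$.

\subsection{The Conley-Zehnder index}\label{sub_cz}
The forms $\tau-f\lambda$ and $\eta$ define linear coordinates $p$ and $y$ on the fibres of $T(SS^2)/\R X^f$, in which $\omega=dp\wedge dy$. From \eqref{struct} we get $\mathcal L_{X^f}\eta=\tau-f\lambda$ and $\mathcal L_{X^f}(\tau-f\lambda)=-\K^f\eta$. Therefore, the linearised flow is
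\[
\dot y=p,\qquad \dot p=-\K^fy .
\]
For any constant $\nu>0$, the pair $(p/\sqrt\nu,\sqrt\nu\,y)$ is a global symplectic trivialisation. The argument $\psi$ of a non-zero solution in this trivialisation satisfies
\begin{equation}\label{prufer}
\dot\psi=\nu\cos^2\psi+\frac{\K^f}{\nu}\sin^2\psi .
\end{equation}
Consider a contractible periodic orbit, and let $\Delta\psi$ denote the increment of $\psi$ over its period. We use the lower semicontinuous extension of the index $\mu_{\op{CZ}}$. Its description by winding numbers (see \cite[Chapter 2]{ben14}) gives:
\begin{itemize}
\item $\mu_{\op{CZ}}\geq3$, if $\Delta\psi>2\pi$ for all solutions;
\item $\mu_{\op{CZ}}\geq2$, if $\Delta\psi>2\pi$ for some solution;
\item $\mu_{\op{CZ}}=1$, if $0<\Delta\psi<2\pi$ for all solutions.
\end{itemize}

\subsection{Minimising length minus flux}\label{sub_min}
For a smooth function $h$ and a set $E\subset S^2$ of finite perimeter $P(E)$, let
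\[
F_h(E):=P(E)-\int_Eh\mu .
\]
We use the following standard results (see \cite{mag} and \cite[Section 2]{zz}). There holds $P(E\cap D)+P(E\cup D)\leq P(E)+P(D)$, and $\int_E(\op{div}Y)\mu\leq P(E)$ for every vector field with $|Y|\leq1$. The functional $F_h$ attains its minimum among all sets of finite perimeter. Up to a null set, a minimiser is a compact domain with smooth, possibly empty, boundary.

Let $c$ be a boundary component of a minimiser $E$, oriented so that $E$ lies on its left. The first variation of $F_h$ in the direction $y\,\jmath\dot c$ is $-\int(k_c-h)y\,dt$, so $c$ is an $h$-geodesic. The second variation is then $Q_c(y)$. Thus, \textit{$c$ is a stable $h$-loop for every choice of base point}, and its subarcs are stable as well.

\section{Energy levels of contact type}
In this section we deduce the contact property from \textbf{(L)}. We estimate the action of simple closed curves, then that of curves with double points, and finally that of invariant measures.

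\subsection{The action of a polygon}
\begin{dfn}
A \textit{polygon} is a closed, piecewise smooth, unit speed curve $c$ in $S^2$ whose exterior angles $\vartheta_i$ at the corners belong to $(-\pi,\pi)\setminus\{0\}$. A corner is \textit{left} if $\vartheta_i>0$ and \textit{right} if $\vartheta_i<0$. We denote by $n(c)$ the number of right corners. A polygon is \textit{generic} if its only self-intersections are finitely many transverse double points, none of which is a corner. If $c$ is simple, $D_c$ is the closed disc on its left.
\end{dfn}

An inequality for $k_c$ is understood on each closed smooth arc of $c$. The \textit{action} of a polygon is
\[
\A(c):=\ell(c)+A\Big(\int_ck_c\,dt+\sum_i\vartheta_i\Big)-\int_c\beta .
\]
For a smooth curve this is the integral of $\alpha$ over the tangent lift. For a simple polygon, the theorems of Gauss-Bonnet and Stokes yield
\begin{equation}\label{simple}
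\A(c)=\ell(c)-\int_{D_c}\sigma+\frac{[\sigma]}2 .
\end{equation}

\subsection{The flux through a simple polygon}
We begin by minimising $F_h$ inside a disc whose boundary is a barrier at all points but one.

\begin{lem}\label{lem_bar}
Let $h$ be a smooth function and let $c$ be a simple polygon with $n(c)\leq1$ and $k_c>h$. If $F_h(D_c)<0$, there is a stable $h$-loop of length at most $\Vert h\Vert_{L^1}$.
\end{lem}
\begin{proof}
Write $F_h(D_c)=-3e$. Let $x$ be the right corner of $c$, or any point of $c$ if $n(c)=0$, and denote by $B_r$ the open ball of radius $r$ about $x$. Fix a small $\delta\in(0,e)$.

We first round off the corners. At a left corner we insert an arc of a very small geodesic circle tangent to both sides, and we mollify the resulting $C^1$-curve in a chart. This preserves the inequality $k>h$, since the circle has large positive curvature and $k$ is an affine function of the second derivative. The right corner is rounded inside $B_{\delta/2}$ with no condition on the curvature. We obtain a smooth closed disc $D$, with area and perimeter arbitrarily close to those of $D_c$, such that
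\[
F_h(D)<-2e,\qquad k_{\partial D}>h\quad\text{on }\partial D\setminus B_{\delta/2}.
\]

Next, we modify $h$ so that minimisers are forced to lie in $D$. Cutting off the gradient of the signed distance from $\partial D$, we get a vector field $Y$ on $S^2$ with $|Y|\leq1$. Along $\partial D$ it is the outer unit normal, and $\op{div}Y=k_{\partial D}$ there. The compact set
\[
Z:=\{q\in S^2\setminus\mathring D\ |\ \op{div}Y(q)\leq h(q)\}
\]
meets $D$ only in the null set $\partial D\cap B_{\delta/2}$. Let $C>\max|h-\op{div}Y|$. Choose a smooth $\chi:S^2\to[0,1]$, equal to $1$ on $Z$, whose support is so close to $Z$ that it misses $D\setminus B_\delta$ and that $C\int_D\chi\mu<\delta$. The function $\tilde h:=h-C\chi$ satisfies
\[
\tilde h\leq h,\qquad \tilde h=h\ \text{ near }D\setminus B_\delta,\qquad \tilde h<\op{div}Y\ \text{ outside }D,\qquad F_{\tilde h}(D)<-e .
\]
Let $E$ be a minimiser of $F_{\tilde h}$. Since $P(D)=\int_D(\op{div}Y)\mu$, we have
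\[
P(E)-P(E\cap D)\geq P(E\cup D)-P(D)\geq\int_{E\setminus D}(\op{div}Y)\mu .
\]
Hence, $0\geq F_{\tilde h}(E)-F_{\tilde h}(E\cap D)\geq\int_{E\setminus D}(\op{div}Y-\tilde h)\mu$, which implies $E\subset D$. Moreover, $F_{\tilde h}(E)<-e$ gives
\[
P(E)+e<\int_Eh\mu .
\]
Thus, $P(E)\leq\Vert h\Vert_{L^1}$ and the area of $E$ is bounded below independently of $\delta$. So is the area of its complement, which contains $S^2\setminus D$. It follows that there is $r>0$, independent of $\delta$, such that some component of $\partial E$ is not contained in $B_r$.

This component is a stable closed $\tilde h$-geodesic, and $\tilde h=h$ near its part outside $B_\delta$. If it misses $\overline{B_\delta}$, it is the required loop. Otherwise, it contains a stable $h$-geodesic with both endpoints on $\partial B_\delta$ and with length between $r-\delta$ and $\Vert h\Vert_{L^1}$. If the second case occurs for all small $\delta$, a subsequence of these arcs converges to a stable $h$-loop based at $x$.
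\end{proof}

Condition \textbf{(L)} is open as long as we only consider loops of bounded length. This turns the lemma into a uniform estimate.

\begin{lem}\label{lem_flux}
If {\upshape\textbf{(L)}} holds, there exist $\varepsilon,\delta_0>0$ such that every simple polygon $c$ has the following properties:
\begin{enumerate}[a)]
\item $\A(c)\geq\varepsilon\ell(c)-\frac12[\sigma]$;
\item if $n(c)\leq1$ and $k_c>f-\delta_0$, then $\A(c)\geq\varepsilon\ell(c)+\frac12[\sigma]$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $M:=\Vert f\Vert_{L^1}+1$. By \textbf{(L)} and compactness, there is a $C^1$-neighbourhood $\mathcal U$ of $f$ such that every smooth $h\in\mathcal U$ has $\Vert h\Vert_{L^1}\leq M$ and admits no stable $h$-loop of length at most $M$.

a) Take $s>0$ with $h:=(1+s)f\in\mathcal U$. A minimiser $E$ of $F_h$ satisfies $F_h(E)\leq F_h(\emptyset)=0$, and hence $P(E)\leq M$. By Section \ref{sub_min}, its boundary must be empty. Therefore, $F_h(D_c)\geq\min F_h=-(1+s)[\sigma]$, that is,
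\[
\int_{D_c}\sigma\leq\frac{\ell(c)}{1+s}+[\sigma].
\]
By \eqref{simple}, a) holds for $\varepsilon\leq s/(1+s)$.

b) By \eqref{simple}, we have to show that $\int_{D_c}\sigma\leq(1-\varepsilon)\ell(c)$. Let $r<\op{inj}(g)$ be small, and suppose first that $D_c$ contains no open ball of radius $r$. Then $D_c$ is covered by at most $1+\ell(c)/r$ balls of radius $2r$ centred on $c$. Its area is at most $Cr(r+\ell(c))$, where $C$ depends only on $g$. If $\ell(c)\geq r$, this is at most $2Cr\ell(c)$. If $\ell(c)<r$, it is less than half of the total area, and the isoperimetric inequality bounds the area by $C'\ell(c)^2\leq C'r\ell(c)$. We fix $r$ so small that $\int_{D_c}\sigma\leq\frac12\ell(c)$ in both cases.

For each $q\in S^2$, let $b_q\geq0$ be a fixed bump function of the distance from $q$, supported in the open ball of radius $r$. Taking its height small, and then $\delta_0$ small, we find $e>0$ such that
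\[
h_q:=f-\delta_0+b_q\in\mathcal U,\qquad \int_{S^2}(b_q-\delta_0)\mu\geq e,\qquad\text{for all }q\in S^2.
\]
Suppose now that $D_c$ contains the open ball of radius $r$ about $q$. Along $c$ we have $h_q=f-\delta_0<k_c$. Lemma \ref{lem_bar} and the choice of $\mathcal U$ imply $F_{h_q}(D_c)\geq0$. Consequently,
\[
\ell(c)\geq\int_{D_c}\sigma+e\geq\Big(1+\frac eM\Big)\int_{D_c}\sigma .
\]
Thus, b) holds for $\varepsilon\leq\min\{\frac12,\frac{e}{M+e}\}$.
\end{proof}

\subsection{Cutting at the double points}
\begin{prp}\label{prp_cut}
Assume {\upshape\textbf{(L)}}. Every generic polygon $c$ with $k_c>f-\delta_0$ satisfies
\begin{equation}\label{cut}
\A(c)\geq\varepsilon\ell(c)+\big(1-n(c)\big)\frac{[\sigma]}2 .
\end{equation}
\end{prp}
\begin{proof}
We use induction on the number of double points. For a simple polygon, \eqref{cut} follows from Lemma \ref{lem_flux}.b) if $n(c)\leq1$, and from Lemma \ref{lem_flux}.a) if $n(c)\geq2$. Here we use $[\sigma]\geq0$.

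Suppose that $c(s)=c(t)$ with $s<t<s+\ell(c)$. The restrictions of $c$ to $[s,t]$ and to $[t,s+\ell(c)]$ are generic polygons $c_1$ and $c_2$ with fewer double points. Each has one new corner. The tangent of $c_1$ jumps from $\dot c(t)$ to $\dot c(s)$, and that of $c_2$ jumps from $\dot c(s)$ to $\dot c(t)$. The two new exterior angles are therefore opposite, and
\[
\A(c)=\A(c_1)+\A(c_2),\qquad n(c_1)+n(c_2)=n(c)+1 .
\]
Adding \eqref{cut} for $c_1$ and $c_2$ gives \eqref{cut} for $c$.
\end{proof}

\subsection{The action of invariant measures}
\begin{prp}\label{prp_con}
If {\upshape\textbf{(L)}} holds, $\omega$ has a primitive which is positive on $X^f$.
\end{prp}
\begin{proof}
We claim that $\int\alpha(X^f)\,d\zeta\geq\varepsilon$ for every invariant probability measure $\zeta$ on $SS^2$. By the ergodic decomposition we can assume that $\zeta$ is ergodic. Take a recurrent point $z$ at which the Birkhoff averages of $\alpha(X^f)$ converge to $\int\alpha(X^f)\,d\zeta$. Let $T_j\to\infty$ be such that $\Phi_{T_j}(z)\to z$, and set $c(t):=\pi(\Phi_t(z))$.

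Choose $s_0>0$ so that $c([0,s_0])$ lies in a chart. Let $\chi:[0,s_0]\to[0,1]$ be a smooth function equal to $0$ near $0$ and to $1$ near $s_0$. Using the chart, define
\[
c_j(t):=\begin{cases}(1-\chi(t))\,c(t+T_j)+\chi(t)\,c(t)&\text{for }t\in[0,s_0],\\ c(t)&\text{for }t\in[s_0,T_j].\end{cases}
\]
These are smooth closed curves, and on $[0,s_0]$ they converge smoothly to $c$. Thus, for large $j$ they are immersed, $k_{c_j}>f-\delta_0$, and
\[
\ell(c_j)=T_j+o(1),\qquad\A(c_j)=\int_0^{T_j}\alpha(X^f)(\Phi_t(z))\,dt+o(1).
\]
An arbitrarily $C^2$-small perturbation makes $c_j$ generic, so Proposition \ref{prp_cut} yields $\A(c_j)\geq\varepsilon\ell(c_j)$. Dividing by $T_j$ proves the claim.

The conclusion is now an instance of McDuff's criterion \cite{mcd}, which we can check directly. Since the flow preserves $\omega$, the form $\alpha_T:=\frac1T\int_0^T\Phi_t^*\alpha\,dt$ is a primitive of $\omega$. Suppose that $\alpha_T(X^f)$ had a non-positive value for a sequence $T\to\infty$. A weak limit of the measures carried by the corresponding orbit segments would then contradict the claim.
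\end{proof}

\section{Dynamically convex energy levels}
We now derive \textbf{(L)} from the pinching condition and estimate the index. This completes the proofs of Theorems \ref{teo_loop} and \ref{teo_pinch} and of their corollaries.

\subsection{An inequality for loops}
In Euclidean space, the next lemma is a form of the injectivity criterion of Chuaqui and Gevirtz \cite{cg} (see \cite{chu} for spaces of constant curvature). The length bound belongs to the comparison theory of Alexander and Bishop \cite{abi}. We give a direct proof in our setting.

\begin{lem}\label{lem_loop}
Let $c:[0,T]\to S^2$ be a smooth unit speed curve with $T>0$ and $c(0)=c(T)$. There is a non-zero $y\in H^1_0(0,T)$ such that
\begin{equation}\label{test}
\int_0^T\dot y^2\,dt\leq\frac14\int_0^T(\Lambda+k_c^2)\,y^2\,dt .
\end{equation}
In particular, $T\geq2\pi/\sqrt{\Lambda+\max k_c^2}$.
\end{lem}
\begin{proof}
Rescaling the metric, we assume $\Lambda=1$, so that $K\leq1$ and $\op{inj}(g)\geq\pi$. Let $r(t)$ be the distance from $c(0)$ to $c(t)$ and define
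\[
y:=\sin\big(\tfrac12\min\{r,\pi\}\big).
\]
This is a non-zero Lipschitz function vanishing at $0$ and $T$. On the open set $U:=\{0<r<\pi\}$ the function $r$ is smooth. If $w:=\sqrt{1-\dot r^2}$, the Hessian comparison theorem gives $\ddot r\geq w^2\cot r-|k_c|w$. Write $C:=\cos(r/2)$, so that $\cot r=(C^2-y^2)/(2Cy)$. On $U$ we find
\begin{align*}
\ddot y=\frac C2\ddot r-\frac y4\dot r^2&\geq\frac{(C^2-y^2)w^2}{4y}-\frac{|k_c|Cw}{2}-\frac{y(1-w^2)}{4}\\
&=\frac{(Cw-|k_c|y)^2}{4y}-\frac{1+k_c^2}{4}\,y\ \geq\ -\frac{1+k_c^2}{4}\,y .
\end{align*}
At the ends of each component of $U$, the product $y\dot y=\frac14\dot r\sin r$ tends to zero. Multiplying by $y$ and integrating by parts gives \eqref{test} on each component. Since $\dot y=0$ almost everywhere outside $U$, we obtain \eqref{test} on $[0,T]$. The last assertion follows from Wirtinger's inequality $(\pi/T)^2\int y^2\leq\int\dot y^2$.
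\end{proof}

\subsection{The estimate of the index}
As in \cite{hp}, we start from the fact that a contractible periodic orbit consists of two loops. Indeed, a smooth simple closed curve in $S^2$ is isotopic to a small circle. Its tangent lift is therefore homotopic to a fibre, which is not contractible in $SS^2\simeq\R\mathbb P^3$. Hence, the projection $c:\R/T\Z\to S^2$ of a contractible periodic orbit, prime or not, is not injective.

\begin{proof}[Proof of Theorem \ref{teo_loop}]
The contact property is Proposition \ref{prp_con}. Let $c$ be as above, with $c(0)=c(t_1)$ for some $t_1\in(0,T)$. By \textbf{(L)}, neither $c|_{[0,t_1]}$ nor $c|_{[t_1,T]}$ is stable. A non-zero Jacobi field with $y(0)=0$ vanishes in $(0,t_1)$ and, by Sturm's separation theorem, also in $(t_1,T)$. By \eqref{prufer}, its argument crosses the multiples of $\pi$ only upwards. Thus, $\Delta\psi>2\pi$ for this solution, and $\mu_{\op{CZ}}\geq2$.
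\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_pinch}]
a) The minimum of $\K^f$ on a fibre is $K+f^2-|df|$, which gives the equivalence with \eqref{point}. If $c$ is an $f$-loop and $y$ is the function from Lemma \ref{lem_loop}, then
\[
Q_c(y)<\int_0^T\Big(\dot y^2-\tfrac14\big(\Lambda+f(c)^2\big)y^2\Big)dt\leq0 .
\]
Hence, \textbf{(L)} holds.

b) Taking $t=0$ in \eqref{local}, we see that a) applies. In particular, the level is of contact type and $\K^f>0$. Let $c:\R/T\Z\to S^2$ be the projection of a contractible periodic orbit, and set $\nu:=\frac12\max(\Omega\circ c)$. By Lemma \ref{lem_loop}, each of the two loops forming $c$ has length at least $\pi/\nu$. Therefore, $T\geq2\pi/\nu$.

Shift the time so that $\Omega\circ c$ attains its maximum at $t=\pi/\nu$. By \eqref{local}, we have $\K^f>\nu^2$ along the orbit for $t\in[0,2\pi/\nu]$. On this interval \eqref{prufer} gives $\dot\psi\geq\nu$, with equality only at isolated times. On the remaining interval $\dot\psi>0$. Thus, $\Delta\psi>2\pi$ for every solution, and $\mu_{\op{CZ}}\geq3$.
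\end{proof}

\begin{proof}[Proof of Corollary \ref{crl_exp}]
Condition b) implies \eqref{local} at once, and c) is the special case $\sigma=\mu$ of b). If $\max K\leq4\min K$, then $K>0$ and $\Lambda=\max K$, so c) holds for all $m$.

In case a), after the normalisation $m=1$, the function $1/|f|$ is $\frac1{11}$-Lipschitz. Let $x=\pi(z)$ and $x'=\pi(\Phi_t(z))$ with $|t|\leq2\pi/\Omega(x)\leq2\pi/|f(x)|$. Then
\[
\frac1{|f(x')|}\leq\Big(1+\frac{2\pi}{11}\Big)\frac1{|f(x)|},\qquad\text{so that}\qquad f(x)^2<\frac52f(x')^2 .
\]
Consequently, $4\K^f(\Phi_t(z))\geq\Lambda+(3-\frac4{11})f(x')^2>\Lambda+f(x)^2$, which is \eqref{local}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{crl_dyn}]
By \cite{cghhl}, a Reeb flow on a closed connected three-manifold has either two or infinitely many prime periodic orbits if the first Chern class of the contact structure is torsion. This condition is automatic on $\R\mathbb P^3$. By \cite{hs16}, a dynamically convex Reeb flow on $\R\mathbb P^3$ has a periodic orbit with transverse spectrum on the unit circle which binds a rational open book, whose pages are Poincar\'e sections of disc-type covering the orbit twice at the boundary. We apply these results to the contact forms given by Theorems \ref{teo_loop} and \ref{teo_pinch}.
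\end{proof}

\section{\texorpdfstring{Rotationally symmetric magnetic systems on $S^2$}{Rotationally symmetric magnetic systems on S2}}
In this section we prove Theorems \ref{teo_sharp} and \ref{teo_non}. We keep working with unit speed. For the statements about the round sphere it suffices to multiply $f$ by $m$ at the end. For those with $\sigma=\mu$ we multiply the metric by $m^2$. Indeed, the level $\Sigma_m$ of $(m^2g,m^2\mu)$ is the level $\Sigma_1$ of $(g,\mu)$, with the same magnetic curvature and with the $2$-form multiplied by $m^2$.

\subsection{The reduced system}
Let $g=dt^2+\gamma(t)^2d\theta^2$ with $t\in[0,\ell_\gamma]$, and let $f=f(t)>0$. We have $K=-\gamma''/\gamma$. If $\varphi$ is the angle from $\partial_t$ to the velocity, the equations of motion are
\begin{equation}\label{rev}
\dot t=\cos\varphi,\qquad\dot\varphi=f-\frac{\gamma'}{\gamma}\sin\varphi,\qquad\dot\theta=\frac{\sin\varphi}{\gamma}.
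\end{equation}
Let $\Gamma$ be the primitive of $f\gamma$ with $\Gamma(0)=-A$, so that $\Gamma(\ell_\gamma)=A$. The function $I:=\gamma\sin\varphi-\Gamma$ is an integral of motion, and $\partial_tI=-\gamma\dot\varphi$. As in \cite[Chapter 5]{ben14}, we take $\beta=(\Gamma+A\gamma')d\theta$. Since $\lambda=\cos\varphi\,dt+\gamma\sin\varphi\,d\theta$ and $\tau=d\varphi+\gamma'd\theta$, the primitive \eqref{alpha} becomes
\begin{equation}\label{alpharev}
\alpha=\cos\varphi\,dt+A\,d\varphi+I\,d\theta .
\end{equation}
We call an orbit \textit{gyrating} if it avoids the poles, $\dot\varphi>0$ along it and $t$ is a $2\pi$-periodic function of $\varphi$. We denote by $\Delta\theta$ the increment of $\theta$, and by $R$ the integral of $\cos\varphi\,dt$, while $\varphi$ increases by $2\pi$.

\begin{lem}\label{lem_neg}
If some gyrating orbit satisfies $R+2\pi A+I\Delta\theta<0$, then $\Sigma_1$ is not of contact type.
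\end{lem}
\begin{proof}
Let $\alpha+du$ be any primitive. By \eqref{alpharev}, the time average of $(\alpha+du)(X^f)$ along the orbit is negative. Its average with respect to the Liouville measure is that of $1+Af-\beta_x(v)$. This is positive, because the last term is odd in $v$. Hence, $(\alpha+du)(X^f)$ has a zero.
\end{proof}

\subsection{Orbits of index one}
If $f(t_0)=\gamma'(t_0)/\gamma(t_0)$, then $\{t=t_0,\ \varphi=\pi/2\}$ is a periodic orbit, along which $\K^f$ is the constant $K+f'+f^2$. Its double cover is contractible and has length $4\pi\gamma(t_0)$. Using \eqref{prufer} with $\nu^2=\K^f$, we see that this double cover has index $1$ provided
\begin{equation}\label{one}
0<\gamma^2\,(K+f'+f^2)<\tfrac14\qquad\text{at }t=t_0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{teo_sharp}]
a) Here it is simpler to keep the metric unscaled and to take $f=b:=1/m$. The hypothesis reads $4(\delta+b^2)<1+b^2$. Let $t_0:=\op{arccot}b$. For small $s>0$, let $K(t)$ be a smooth non-increasing function, equal to $1$ for $t\leq t_0-2s$ and to $\delta$ for $t\geq t_0-s$. Solve $\gamma''=-K\gamma$ with $\gamma(0)=0$ and $\gamma'(0)=1$ up to the first zero of $\gamma'$, and extend $\gamma$ by reflection. For small $s$ this zero lies beyond $t_0$, so we get a smooth sphere with $\delta\leq K\leq1$.

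By Sturm's comparison theorem, $\gamma'/\gamma\geq\cot t$ on $(0,t_0]$. Moreover, $(\gamma'/\gamma)'\leq-\delta$. Hence, $\gamma'/\gamma=b$ at a unique point $t_s\geq t_0$, and $K(t_s)=\delta$. As $s\to0$, we have $t_s\to t_0$ and $\gamma(t_s)^2\to\sin^2t_0=1/(1+b^2)$. Thus, \eqref{one} holds at $t_s$ for small $s$.

b) On the unit round sphere, $\gamma=\sin t$ and $\Lambda=1$. Writing $f=\cot u$ with $u=u(t)\in(0,\pi/2)$, we have $f'=-u'(1+f^2)$, and hence
\begin{equation}\label{round}
\K^f\geq(1-|u'|)(1+f^2)=(1-|u'|)\,\Omega^2 .
\end{equation}
Let $b>0$ be the given constant, set $t_0:=\op{arccot}b$ and fix $\kappa\in(\frac34,1-a)$. Choose $u$ with $u(t_0)=t_0$, $u'(t_0)=\kappa$ and $0\leq u'\leq\kappa$, where $u'$ is supported in a small neighbourhood of $t_0$. Then $f$ is close to $b$, and \eqref{round} gives $\min\K^f>a\max\Omega^2$. The latitude $t=t_0$ is a periodic orbit, and the quantity in \eqref{one} equals $1-\kappa\in(0,\frac14)$.
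\end{proof}

\subsection{Concentrating the flux at a pole}
\begin{proof}[Proof of Theorem \ref{teo_non}.b)]
Fix $\frac{\sqrt3}2<\kappa<\kappa'<1-a$. We work on the unit round sphere with $f=\cot u$. To begin with, let $u=\kappa t$ on $(0,1]$. In this region $\dot\varphi\geq\cot\kappa t-\cot t>0$. Put $t=\varepsilon s$ and rescale time by $\varepsilon$. As $\varepsilon\to0$, the system \eqref{rev} converges smoothly on compact subsets of $\{s>0\}$ to
\[
\dot s=\cos\varphi,\qquad\dot\varphi=\frac{1-\kappa\sin\varphi}{\kappa s},\qquad\dot\theta=\frac{\sin\varphi}s .
\]
The limit system preserves $s(1-\kappa\sin\varphi)$. Thus, its orbits are gyrating and
\[
\Delta\theta=\int_0^{2\pi}\frac{\kappa\sin\varphi}{1-\kappa\sin\varphi}\,d\varphi=2\pi\left(\frac1{\sqrt{1-\kappa^2}}-1\right)>2\pi .
\]
For small $\varepsilon$, consider the orbit of \eqref{rev} through $t=\varepsilon$, $\varphi=0$. While $\varphi$ increases by $2\pi$, it stays inside a band $0<t_1<t<t_2<1$, and $\theta$ increases by more than $2\pi$. It is gyrating, because $I$ is conserved and is strictly decreasing in $t$.

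We keep $u=\kappa t$ on $[t_1,t_2]$ and extend it to a smooth function $u:[0,\pi]\to(0,\pi/2)$ with $0\leq u'\leq\kappa'$. On $[t_2,\pi]$ we fix an extension which is constant near $\pi$. Set $t_*:=\frac12(1-\kappa/\kappa')t_1$. Since $\kappa'(t_1-t_*)>\kappa t_1$, for every small $\delta>0$ there is an extension with $u=\delta$ on $[0,t_*]$. By \eqref{round}, we have $\K^f>a\,\Omega^2$.

As $\delta\to0$, we have $A\to\infty$, while the orbit does not change. Along it $I=-A+O(1)$, because $\Gamma(t)=A-\int_t^\pi f\gamma$. Hence,
\[
R+2\pi A+I\Delta\theta=A(2\pi-\Delta\theta)+O(1),
\]
which is negative for small $\delta$. We conclude by Lemma \ref{lem_neg}.
\end{proof}

\subsection{The drift around a thin neck}
For $f=1$ we use the classical drift caused by a variation of the Gaussian curvature \cite{arn}. We need it at a fixed speed, in the following form.

\begin{lem}\label{lem_drift}
Let $f=1$ and let $\gamma_0$ be a positive function on $J=[t_-,t_+]$ with $|\gamma_0'|<\gamma_0$. Suppose that $-\gamma_0''/\gamma_0$ equals a constant $K_-$ on $[t_-,t_-+4]$ and a constant $K_+$ on $[t_+-4,t_+]$, where $-\frac12\leq K_-<K_+$. Then, for $\gamma=\gamma_0$, the system \eqref{rev} has a gyrating orbit over $J$ with $\Delta\theta<0$.
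\end{lem}
\begin{proof}
Over $J$ we have $\dot\varphi>0$ and $\partial_tI<0$. The additive constant in $I$ plays no role here. In constant curvature $K_\pm$, a geodesic circle of geodesic curvature $1$ has radius less than $2$. Its length minus the enclosed area is
\[
R_\pm:=\frac{2\pi}{1+\sqrt{1+K_\pm}} .
\]
Consider such circles in the universal cover $J\times\R$ of the band, centred on $\{t=t_-+2\}$ and on $\{t=t_+-2\}$. They are gyrating orbits with $\Delta\theta=0$, on which $I$ takes two values $I_->I_+$. Since $\cos\varphi\,dt+I\,d\theta=\lambda-\Gamma d\theta$, Stokes' theorem shows that $R=R_\pm$ on them.

For $I\in[I_+,I_-]$, the corresponding level set in the $(t,\varphi)$-cylinder is a graph $t=t(\varphi,I)$ lying between those of the two circles. It defines a gyrating orbit, and
\[
R(I)=\int_0^{2\pi}t(\varphi,I)\sin\varphi\,d\varphi,\qquad \frac{dR}{dI}=-\int_0^{2\pi}\frac{\sin\varphi}{\gamma_0\dot\varphi}\,d\varphi=-\Delta\theta .
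\]
Since $R_->R_+$ and $I_->I_+$, the mean value theorem yields an orbit with $\Delta\theta<0$.
\end{proof}

Let $R_0$ and $\Delta\theta_0<0$ be the values attached to this orbit. Replacing $\gamma_0$ by $\varepsilon\gamma_0$ does not affect the first two equations in \eqref{rev}, and it divides $\dot\theta$ by $\varepsilon$. Thus, every sphere whose profile contains a translate of $\varepsilon\gamma_0|_J$ carries a gyrating orbit with
\begin{equation}\label{thin}
R+2\pi A+I\Delta\theta=R_0+2\pi A+\frac{I\,\Delta\theta_0}{\varepsilon}.
\end{equation}
By Lemma \ref{lem_neg}, it suffices to build such spheres so that, as $\varepsilon\to0$, the number $A$ stays bounded and $I$ tends to a positive limit. Our spheres will be symmetric about the equator, where $\Gamma$ therefore vanishes.

\begin{proof}[Proof of Theorem \ref{teo_non}.a)]
Take a smooth, concave, non-decreasing function $\gamma_0$ on $[0,\infty)$ with the following properties. It equals $t$ on $[0,6]$, the ratio $-\gamma_0''/\gamma_0$ is a small positive constant on a later interval $[t_+-4,t_+]$, and $\gamma_0$ is constant for large $t$. By concavity $\gamma_0'/\gamma_0\leq1/t$, so Lemma \ref{lem_drift} applies on $J=[2,t_+]$.

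The profile $\varepsilon\gamma_0$ describes a convex surface with a conical tip and a cylindrical end. We smooth the tip within $\{t\leq1\}$, preserving convexity and symmetry. Given $A>0$, for small $\varepsilon$ we can cut the cylinder where the area reaches $2\pi A$ and take the double. The result is a sphere with $K\geq0$ and area $4\pi A$. Over $J$ we have $\Gamma=-A+O(\varepsilon)$, so that $I=A+O(\varepsilon)$. Hence, we can fix $\varepsilon$ so that \eqref{thin} is negative for all $A$ in a compact neighbourhood of $1/m^2$.

Shift the domain of the resulting profile $\gamma$ to $[0,\ell_\gamma]$ and replace $\gamma$ by
\[
(1-s)\gamma(t)+s\,\frac{\ell_\gamma}\pi\sin\frac{\pi t}{\ell_\gamma}.
\]
For $s\in(0,1)$ this defines a smooth sphere with $K>0$. For small $s$ the gyrating orbit persists, being a regular level curve of $I$, and so does the strict inequality in Lemma \ref{lem_neg}. The new area depends continuously on $A$ and is uniformly close to $4\pi A$. Thus, it equals $4\pi/m^2$ for some $A$. After multiplying the metric by $m^2$, the area is $4\pi$.
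\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_non}.c)]
We prescribe $q:=\gamma'/\gamma$, so that $K=-q'-q^2$. Let $b:=\sqrt{\delta/2}$ and $T\geq4$. Starting from the pole, we take $q=\sqrt\delta\cot(\sqrt\delta\,t)$ until $q$ is close to $-b$. We then let $q$ level off smoothly at $-b$, with $-\delta-q^2\leq q'\leq0$. We keep $q=-b$ on an interval of length $T$. Finally, we let $q$ increase to $0$ with $q'\leq\delta/2$, and we keep it equal to $0$ afterwards. The two transitions are chosen independently of $T$, and $|K|\leq\delta$ everywhere. We follow the final cylinder until the integral of $\gamma$ over it equals $1$, and we take the double.

Let $T$ be large and set $\varepsilon:=e^{-bT}$. Let $J$ consist of the last four units of the interval where $q=-b$, of the second transition and of the first four units of the cylinder. Up to translation, $\gamma|_J=\varepsilon\gamma_0$ for a fixed function $\gamma_0$. This function satisfies the hypotheses of Lemma \ref{lem_drift} with $K_-=-\delta/2$ and $K_+=0$. As $T\to\infty$, the number $A$ stays bounded, because $\gamma$ decays exponentially where $q=-b$. Over $J$ we have $I=1+O(\varepsilon)$. Hence, \eqref{thin} is negative for large $T$. Since $K_1=K+1$, the proof is complete.
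\end{proof}

\end{document}
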